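# The Wentzell Laplacian on Lipschitz domains without the De Giorgi–Nash theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendt and Sauter proved that on a bounded Lipschitz domain the Laplacian with boundary condition $\partial_n u+\beta u+\Delta u=0$, where $\beta$ is bounded, measurable and complex, generates a $C_0$-semigroup on $C(\overline\Omega)$ with a continuous kernel. Their proof rests on the De Giorgi–Nash theorem for a reflected equation with measurable coefficients. We give a short proof from elementary facts about Sobolev spaces, harmonic functions and semigroups. Continuity at the boundary follows from one global supremum bound, applied to the solution minus a cone, and from the classical Harnack inequality along a line segment. Density of the generator's domain follows from one resolvent identity.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^d$ be bounded and open, and let $\sigma$ be a finite positive Borel measure on $\Gamma=\partial\Omega$. Let $\mu$ be the measure on $\overline\Omega$ that equals Lebesgue measure on $\Omega$ and $\sigma$ on $\Gamma$. We write
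$$L^p=L^p(\overline\Omega,\mu)=L^p(\Omega)\oplus L^p(\Gamma),$$
with norm $\|\cdot\|_p$. The inner product $\langle\cdot,\cdot\rangle$ of $L^2$ is linear in its first argument.

For $u\in H^1(\Omega)$ with $\Delta u\in L^2(\Omega)$, and for $h\in L^2(\Gamma)$, the equation $\partial_nu=h$ means that
$$\int_\Omega(\Delta u)\bar v+\int_\Omega\nabla u\cdot\nabla\bar v=\int_\Gamma h\bar v\,d\sigma\qquad\text{for all }v\in C(\overline\Omega)\cap H^1(\Omega).\tag{1}$$

**Theorem 1** (Arendt–Sauter [4, Theorems 4.1 and 4.8]). *Let $\Omega$ have Lipschitz boundary, let $\sigma$ be surface measure, and let $\beta\in L^\infty(\Gamma)$ be complex-valued.*

**(a)** *The operator $\Delta_Cu=\Delta u$ with domain*
$$\{u\in C(\overline\Omega)\cap H^1(\Omega):\ \Delta u\in C(\overline\Omega),\ \ \partial_nu+\beta u|_\Gamma+(\Delta u)|_\Gamma=0\}$$
*generates a $C_0$-semigroup on $C(\overline\Omega)$. This semigroup is the restriction of the holomorphic semigroup $S$ on $L^2$ generated by the Wentzell Laplacian, defined in Section 2.*

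**(b)** *For each $t>0$ there is $k_t\in C(\overline\Omega\times\overline\Omega)$ such that*
$$(S(t)f)(x)=\int_{\overline\Omega}k_t(x,y)f(y)\,d\mu(y)\qquad(f\in L^2,\ x\in\overline\Omega).$$

### Previous proofs

For $C^{2+\varepsilon}$ domains, generation on $C(\overline\Omega)$ goes back to Favini, Goldstein, Goldstein and Romanelli [10] and to Arendt, Metafune, Pallara and Romanelli [3]. The latter paper introduced the form used below. Lipschitz domains with real $\beta$ were treated by Warma [20] and Nittka [17]. Theorem 1 as stated is due to Arendt and Sauter.

The main difficulty is the continuity of weak solutions up to the boundary. The simplest earlier route I know is Nittka's, which builds on a reflection idea also found in [5]. One reflects the solution across the Lipschitz graph and applies the De Giorgi–Nash theorem. That theorem is needed even for the Laplacian, because the reflected equation has only measurable coefficients.

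Both [4] and the later work of Kunze, Mui and Ploß [14] on non-local Wentzell conditions quote Nittka's regularity results. Other routes to boundary continuity use Morrey–Campanato theory [9, 12] or Moser iteration at the boundary [7].

### What is new

The contribution is the proof. To my knowledge, its two main steps are new in this problem.

1. **Boundary continuity (Proposition 4).** Subtracting a cone turns a global supremum bound into a local statement: values close to $\limsup_{x\to z}u(x)$ occur well inside $\Omega$, at every small scale around $z\in\Gamma$. Harnack's inequality for harmonic functions then shows that $u$ tends to this $\limsup$ along a fixed ray. By symmetry it also tends to the $\liminf$. The argument uses no reflection, variable coefficients, cut-off functions or iteration.

2. **Density of the domain (formula (6)).** Smooth functions generally violate the Wentzell condition, but they all lie in the domain of the operator on $L^\infty$. This reduces the density lemma [4, Lemma 4.7] to one line.

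The table compares the two proofs. Every step in its right-hand column is carried out below.

| Step | In [4] | Here |
|---|---|---|
| $L^\infty$ bound for the resolvent | Invariance criterion for sectorial forms, complex truncation | One real test function, a geometric series |
| Boundary continuity | Stampacchia iteration on $\Omega$ and $\Gamma$, then Nittka's theorem (reflection, De Giorgi–Nash, bootstrap) | A differential inequality, a cone, classical Harnack inequality |
| Dense domain | Elliptic $L^p$–$L^\infty$ estimate, construction of approximating data | One resolvent identity |
| Kernel | Stein interpolation, regularity for $L^p$ data, the kernel theorem of [2] | Energy decay, Riesz representation |

The results of [4] for arbitrary $\Omega$ and $\sigma$ (Theorem 3.4, Proposition 3.6 and Theorem 5.1 there) are recovered in Sections 2 and 6. I do not reprove Nittka's Hölder estimates for general coefficients, which Theorem 1 does not require.

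### Borrowed ideas

Lemma 3 is a version of Stampacchia's bound [18]. Its proof by a differential inequality follows Hartman–Stampacchia [13] and Ladyzhenskaya–Ural'tseva [15]; see also Tilli [19]. Treating a thin boundary layer separately and using the interior Harnack inequality elsewhere is familiar from Dirichlet problems, for example in De Silva–Savin [8]. Section 5 uses Nash's elementary $L^1$–$L^2$ decay argument [16] and the factorisation idea of Arendt–ter Elst [2].

### Standard facts used

From operator theory we use the self-adjoint operator of a closed symmetric form, the spectral theorem, the Hille–Yosida theorem, Euler's exponential formula, and the stability of holomorphic generators under bounded perturbations; see [1]. We also use that $u\mapsto u^+$ is continuous on real $H^1(\Omega)$, with $\nabla u^+=1_{\{u>0\}}\nabla u$. The remaining inputs are the following [6, 11].

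**(S) Sobolev spaces on a bounded Lipschitz domain.** The space $C^\infty(\overline\Omega)$ of restrictions of smooth functions is dense in $H^1(\Omega)$, and the Gauss–Green formula holds. The trace of a function in $C(\overline\Omega)\cap H^1(\Omega)$ is its restriction to $\Gamma$. With $\|v\|_{W^{1,1}}=\int_\Omega(|v|+|\nabla v|)$, there is $K=K(\Omega)$ such that
$$\|v\|_{L^{d/(d-1)}(\Omega)}\le K\|v\|_{W^{1,1}},\qquad \|v\|_{L^1(\Gamma)}\le K\|v\|_{W^{1,1}}.$$
For some $q>2$, the embedding $H^1(\Omega)\to L^q(\Omega)$ and the trace $H^1(\Omega)\to L^q(\Gamma)$ are bounded. If $d=1$, read $d/(d-1)=\infty$.

**(H) Harmonic functions.** Weakly harmonic functions are smooth. The Newtonian potential of a bounded function with bounded support lies in $C^1(\mathbb R^d)$. If $h>0$ is harmonic in the ball $B(y,s)$, then
$$|\nabla\log h(y)|\le d/s.\tag{2}$$
This form of Harnack's inequality follows from the mean value identity $\nabla h(y)=|B|^{-1}\int_{\partial B}h\,\nu$, valid for smaller balls $B$ centred at $y$.

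## 2. The operator and the maximum principle

In this section $\Omega$ and $\sigma$ are arbitrary, and $\beta\in L^\infty(\Gamma)$ is complex-valued.

Let $V$ be the closure of $\{(v,v|_\Gamma):v\in C(\overline\Omega)\cap H^1(\Omega)\}$ in $H^1(\Omega)\oplus L^2(\Gamma)$. In the language of [4], its elements are the pairs consisting of an $H^1$ function and one of its approximative traces. We regard them as functions on $\overline\Omega$; derivatives refer to the restriction to $\Omega$.

The space $V$ is dense in $L^2$, because $C^\infty(\overline\Omega)$ is dense in $C(\overline\Omega)$ and $\mu$ is a finite Borel measure. The symmetric form
$$\mathcal E(u,v)=\int_\Omega\nabla u\cdot\nabla\bar v\qquad(u,v\in V)$$
is closed, since $\mathcal E(u,u)+\|u\|_2^2=\|u\|_V^2$. Let $A_0\ge0$ be its self-adjoint operator. Thus $A_0u=f$ means that $u\in V$ and
$$\mathcal E(u,v)=\int f\bar v\,d\mu\qquad\text{for all }v\in V.\tag{3}$$
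It suffices to require (3) for $v\in C(\overline\Omega)\cap H^1(\Omega)$. Taking $v\in C_c^\infty(\Omega)$ gives $f|_\Omega=-\Delta u$. Given this, (3) is exactly the definition (1) of $\partial_nu=f|_\Gamma$.

Put $b=0$ on $\Omega$ and $b=\beta$ on $\Gamma$, and set $A=A_0+b$. Then
$$D(A)=\{u\in V:\Delta u\in L^2(\Omega),\ \partial_nu\in L^2(\Gamma)\},\qquad Au=(-\Delta u,\ \partial_nu+\beta u|_\Gamma).$$
So $-A$ is the Wentzell Laplacian of [4]. As a bounded perturbation of $-A_0$, it generates a holomorphic $C_0$-semigroup $S$ on $L^2$. The adjoint semigroup is obtained by replacing $\beta$ with $\bar\beta$.

Set $\omega=\|b\|_\infty$, $R_\lambda=(\lambda+A)^{-1}$ and $R^0_\lambda=(\lambda+A_0)^{-1}$.

**Lemma 2.** *For $f\in L^\infty$, $\lambda>\omega$ and $t>0$,*
$$\|R_\lambda f\|_\infty\le\frac{\|f\|_\infty}{\lambda-\omega},\qquad \|S(t)f\|_\infty\le e^{\omega t}\|f\|_\infty.$$

*Proof.* Let $\lambda>0$, $|f|\le\lambda$ and $u=R^0_\lambda f$. The function $v=(\operatorname{Re}u-1)^+$ lies in $V$, because this truncation preserves $C(\overline\Omega)\cap H^1(\Omega)$ and is continuous on $H^1(\Omega)$ and on $L^2(\Gamma)$. Testing $\lambda u+A_0u=f$ with $v$ and taking real parts gives
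$$\mathcal E(v,v)+\lambda\|v\|_2^2=\int(\operatorname{Re}f-\lambda)v\,d\mu\le0.$$
Hence $\operatorname{Re}u\le1$. Applying this to $e^{i\theta}f$ for all rational $\theta$ gives $|u|\le1$.

Thus $R^0_\lambda$ has norm at most $1/\lambda$ on $L^\infty$, as it does on $L^2$. For $\lambda>\omega$, the series
$$R_\lambda=\sum_{j\ge0}(-R^0_\lambda b)^jR^0_\lambda$$
converges on both spaces and has norm at most $1/(\lambda-\omega)$. The bound for $S(t)$ follows from Euler's formula $S(t)f=\lim_j(\tfrac jtR_{j/t})^jf$ in $L^2$. ∎

## 3. Continuity up to the boundary

In Sections 3–5, $\Omega$ is Lipschitz and $\sigma$ is surface measure. By (S), $V$ is then $H^1(\Omega)$, with each function extended to $\Gamma$ by its trace. In this section all functions are real, and $|E|$ is the Lebesgue measure of $E\subset\Omega$.

For $u\in H^1(\Omega)$ define
$$N(u)=\sup\Big\{\Big|\int_\Omega(\nabla u\cdot\nabla v+uv)\Big|:\ v\in H^1(\Omega),\ \|v\|_{W^{1,1}}\le1\Big\}\in[0,\infty].$$
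Clearly $N$ is subadditive and $N(-u)=N(u)$. For Lipschitz $g$ we have
$$N(g)\le\|g\|_{L^\infty(\Omega)}+\|\nabla g\|_{L^\infty(\Omega)}.$$

**Lemma 3.** *Let $C_0=2(d+1)K$. If $N(u)<\infty$, then*
$$\operatorname*{ess\,sup}_\Omega u\le C_0\,N(u)\,|\{u>0\}|^{1/d}.$$

*Proof.* For $k\ge0$ put
$$v_k=(u-k)^+,\qquad m(k)=|\{u>k\}|,\qquad y(k)=\int_\Omega v_k=\int_k^\infty m(s)\,ds.$$
We have $uv_k\ge v_k^2$ and $\nabla u\cdot\nabla v_k=|\nabla v_k|^2$. The Cauchy–Schwarz inequality and the definition of $N$ therefore give
$$\|v_k\|_{W^{1,1}}^2\le2m(k)\|v_k\|_{H^1}^2\le2m(k)N(u)\|v_k\|_{W^{1,1}}.$$
By the inequalities of Hölder and Sobolev,
$$y(k)\le Km(k)^{1/d}\|v_k\|_{W^{1,1}}\le a\,m(k)^{1+1/d},\qquad\text{where }a=2KN(u).$$

Suppose that $0<T<\operatorname{ess\,sup}u$. Then $y$ is positive and Lipschitz on $[0,T]$, and $a>0$. The function $Y=(y/a)^{1/(d+1)}$ satisfies
$$Y^d\le m=-y'=-a(d+1)Y^dY'\qquad\text{a.e. on }[0,T].$$
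Dividing by $Y^d$ and integrating gives $T\le a(d+1)Y(0)\le a(d+1)m(0)^{1/d}$. ∎

**Proposition 4.** *If $u\in H^1(\Omega)$ is harmonic and $N(u)<\infty$, then $u$ extends continuously to $\overline\Omega$.*

*Proof.* By Lemma 3 applied to $\pm u$, the function $u$ is bounded. It suffices to show that $u$ has a limit at every boundary point.

Take that point as the origin and write $B_r=B(0,r)$. Choose orthonormal coordinates $x=(x',x_d)$ and $\delta_0>0$ such that
$$\Omega\cap B_{\delta_0}=\{x\in B_{\delta_0}:\rho(x)>0\},\qquad \rho(x)=x_d-\varphi(x'),$$
where $\varphi$ is $L$-Lipschitz on $\mathbb R^{d-1}$ and $\varphi(0)=0$. Put $\ell=L+1$, so that $\rho$ is $\ell$-Lipschitz, and put $p_r=\ell r e_d$. We claim that
$$\lim_{r\downarrow0}u(p_r)=M:=\limsup_{\Omega\ni x\to0}u(x).\tag{4}$$
Applied to $-u$, the claim says that the same limit equals $\liminf_{x\to0}u(x)$. So (4) proves the proposition.

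Fix $\eta>0$, and choose $\delta\in(0,\delta_0)$ such that $u<M+\eta$ on $\Omega\cap B_\delta$. Below, $r\in(0,\delta)$ is sufficiently small, depending on $u$, $\eta$ and $\delta$. The constants $c$, $\varepsilon$ and $C_1$ depend only on $\Omega$ and $L$.

*Step 1: a nearly maximal value is taken well inside $\Omega$.* Consider
$$w(x)=u(x)-(M-\eta)-\frac{2\eta}{r}|x|\qquad(x\in\Omega).$$
This function is continuous in $\Omega$ and has $\limsup$ equal to $\eta$ at the origin. Hence $\operatorname{ess\,sup}w\ge\eta$. With $D=1+\operatorname{diam}\Omega$, we have for small $r$
$$N(w)\le N(u)+|M-\eta|+\frac{2D\eta}{r}\le\frac{3D\eta}{r}.$$
Apply Lemma 3 to $w$. The factor $\eta$ cancels, and we obtain
$$|\{w>0\}|\ge c\,r^d,\qquad c=(3C_0D)^{-d}.$$

Moreover, $\{w>0\}\subset B_r$ for small $r$. Indeed, $w(x)<2\eta(1-|x|/r)$ on $\Omega\cap B_\delta$, while on $\Omega\setminus B_\delta$ we have $w\le2\sup|u|+\eta-2\eta\delta/r\le0$.

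Let $\varepsilon=2^{-d}c$. By Fubini's theorem, the layer $\{x\in B_r:0<\rho(x)<\varepsilon r\}$ has measure at most $(2r)^{d-1}\varepsilon r=cr^d/2$. It therefore cannot contain $\{w>0\}$. So there is a point $x\in\Omega\cap B_r$ with
$$\rho(x)\ge\varepsilon r\qquad\text{and}\qquad u(x)>M-\eta.$$

*Step 2: Harnack's inequality on the segment from $x$ to $p_r$.* This segment has length at most $2\ell r$. Its vertical increment is $\ell r-x_d>Lr\ge L|x'|$, so $\rho$ is nondecreasing along it. Hence $\rho\ge\varepsilon r$ on the segment. For small $r$, every open ball of radius $\varepsilon r/\ell$ centred on the segment therefore lies in $\Omega\cap B_\delta$.

In $\Omega\cap B_\delta$ the function $h=M+\eta-u$ is positive and harmonic. By (2), $|\nabla\log h|\le d\ell/(\varepsilon r)$ on the segment. Integrating gives
$$0<h(p_r)\le C_1h(x)<2C_1\eta,\qquad C_1=\exp(2d\ell^2/\varepsilon).$$
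Thus $|u(p_r)-M|\le2C_1\eta$ for all small $r$. Since $C_1$ does not depend on $\eta$, this proves (4). ∎

## 4. Proof of Theorem 1(a)

Let $D_\infty=\{u\in D(A)\cap L^\infty:Au\in L^\infty\}$. We first show that
$$C^\infty(\overline\Omega)\subset D_\infty\subset C(\overline\Omega).\tag{5}$$

For $w\in C^\infty(\overline\Omega)$, the Gauss–Green formula gives $\partial_nw=\nu\cdot\nabla w$, where $\nu$ is the outer unit normal. So $w\in D(A)$, and $Aw=(-\Delta w,\ \nu\cdot\nabla w+\beta w)$ is bounded. This is the first inclusion.

Now let $u\in D_\infty$. Then $u$ is bounded and satisfies (3) with the bounded function $f=Au-bu$. Taking real and imaginary parts in (3), we may assume that $u$ and $f$ are real. Equation (3) and the $L^1$ trace inequality give $N(u)<\infty$.

Let $g\in C^1(\mathbb R^d)$ be the Newtonian potential with $-\Delta g=f1_\Omega$. Then $u-g$ is harmonic in $\Omega$, and $N(u-g)\le N(u)+N(g)<\infty$. By Proposition 4, $u|_\Omega$ extends continuously to $\overline\Omega$. By (S), the extension agrees with the trace of $u$ on $\Gamma$. This proves (5).

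Since $\mu$ has full support, $C(\overline\Omega)$ is a closed subspace of $L^\infty$ with the same norm. The pair $-Au=(\Delta u,\,-\partial_nu-\beta u|_\Gamma)$ belongs to $C(\overline\Omega)$ exactly when $\Delta u$ has a continuous extension with boundary values $-\partial_nu-\beta u|_\Gamma$. Hence $\Delta_C$ is the part of $-A$ in $C(\overline\Omega)$.

Let $\lambda>\omega$ and $f\in C(\overline\Omega)$. By Lemma 2, both $u=R_\lambda f$ and $Au=f-\lambda u$ are bounded. By (5), $u$ is continuous, and then so is $Au$. Thus $R_\lambda$ restricts to the inverse of $\lambda-\Delta_C$, and this inverse has norm at most $1/(\lambda-\omega)$.

Finally, let $w\in C^\infty(\overline\Omega)$. Then $\lambda R_\lambda w\in D(\Delta_C)$, and (5) and Lemma 2 give
$$\|\lambda R_\lambda w-w\|_\infty=\|R_\lambda Aw\|_\infty\le\frac{\|Aw\|_\infty}{\lambda-\omega}\longrightarrow0\qquad(\lambda\to\infty).\tag{6}$$
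So $D(\Delta_C)$ is dense in $C(\overline\Omega)$. By the Hille–Yosida theorem, $\Delta_C$ generates a $C_0$-semigroup. By Euler's formula, this semigroup is the restriction of $S$. ∎

## 5. Proof of Theorem 1(b)

Everything proved for $S$ also holds for $S^*$, on replacing $\beta$ with $\bar\beta$.

*Step 1: $S(t)$ is bounded from $L^2$ to $L^\infty$.* Let $f\in L^2$ with $\|f\|_1\le1$, and put
$$u(t)=e^{-(\omega+1)t}S(t)f,\qquad \psi(t)=\|u(t)\|_2^2.$$
Lemma 2 for $S^*$ and duality give $\|u(t)\|_1\le1$. Take $q>2$ from (S) and let $\gamma=1-2/q$. Hölder's inequality gives $\|u\|_2^{1+\gamma}\le\|u\|_1^\gamma\|u\|_q$. Hence, for $t>0$ and a constant $c_2=c_2(\Omega)>0$,
$$-\tfrac12\psi'=\mathcal E(u,u)+\int(\operatorname{Re}b+\omega+1)|u|^2\,d\mu\ \ge\ \|u\|_V^2\ \ge\ c_2\|u\|_q^2\ \ge\ c_2\psi^{1+\gamma}.$$
So $(\psi^{-\gamma})'\ge2c_2\gamma$ as long as $\psi>0$, and $\psi(t)\le(2c_2\gamma t)^{-1/\gamma}$.

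Thus $\|S(t)f\|_2\le C_t\|f\|_1$ for all $f\in L^2$, with $C_t$ independent of $f$. The same bound for $S(t)^*$ proves Step 1 by duality.

*Step 2: $S(t)$ is compact from $L^2$ to $C(\overline\Omega)$.* Let $f\in L^2$. By holomorphy and Step 1, both $S(t)f$ and $AS(t)f=S(t/2)AS(t/2)f$ are bounded. So $S(t)f\in C(\overline\Omega)$ by (5), and $S(t):L^2\to C(\overline\Omega)$ is bounded.

If $f_j\to0$ weakly in $L^2$, then $S(t/2)f_j\to0$ pointwise and boundedly, hence in $L^2$. Applying $S(t/2)$ once more shows that $S(t)f_j\to0$ uniformly.

*Step 3: the kernel.* Put $T=S(t/2)$. By the Riesz representation theorem, for $x,y\in\overline\Omega$ there are $P_x,Q_y\in L^2$ such that
$$(Tf)(x)=\langle f,P_x\rangle,\qquad(T^*f)(y)=\langle f,Q_y\rangle\qquad(f\in L^2).$$
By Step 2 and the Arzelà–Ascoli theorem, $\{Tf:\|f\|_2\le1\}$ is equicontinuous. This says precisely that $x\mapsto P_x$ is continuous in the norm of $L^2$. The same holds for $y\mapsto Q_y$. Therefore
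$$k_t(x,y):=\langle Q_y,P_x\rangle=\overline{(T^*P_x)(y)}$$
is jointly continuous, and
$$(S(t)f)(x)=\langle Tf,P_x\rangle=\langle f,T^*P_x\rangle=\int_{\overline\Omega}k_t(x,y)f(y)\,d\mu(y).$$
This completes the proof of Theorem 1. ∎

## 6. Two complements

These remarks are not needed for Theorem 1. They recover the remaining semigroup statements of [4], for arbitrary $\Omega$ and $\sigma$.

**The growth constant.** The proof of [4, Proposition 3.6] gives $\|S(t)f\|_\infty\le e^{\omega_0t}\|f\|_\infty$ with $\omega_0=\|(\operatorname{Re}\beta)^-\|_\infty$. To obtain this constant here, write $\lambda+A=(\lambda+\kappa+A_0)-(\kappa-b)$ with $\kappa>0$. The proof of Lemma 2 then applies with $\omega$ replaced by $\|\kappa-b\|_\infty-\kappa$. This number tends to $\omega_0$ as $\kappa\to\infty$.

**The semigroup on $V$** ([4, Theorem 5.1 and Corollary 5.2]). The part of $-A$ in $V$ generates a holomorphic $C_0$-semigroup on $V$. In the Lipschitz case this is a semigroup on $H^1(\Omega)$.

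To see this, note that $\|v\|_V=\|(1+A_0)^{1/2}v\|_2$. Let $\operatorname{Re}\lambda\ge2\omega+1$. By the spectral theorem, $R^0_\lambda$ has norm at most $|\lambda|^{-1}$ on $L^2$ and on $V$, and norm at most $|\lambda|^{-1/2}$ from $L^2$ to $V$. The geometric series gives $\|R_\lambda\|_{\mathcal L(L^2)}\le2/|\lambda|$. Hence
$$\|R_\lambda-R^0_\lambda\|_{\mathcal L(V)}=\|R^0_\lambda bR_\lambda\|_{\mathcal L(V)}\le2\omega|\lambda|^{-3/2}.$$
So $\lambda R_\lambda$ is uniformly bounded on $V$ in this half-plane. It also tends strongly to the identity on $V$ as $\lambda\to+\infty$, because $\lambda R^0_\lambda$ does. The part of $-A$ in $V$ is therefore densely defined, with resolvent $O(1/|\lambda|)$ in a right half-plane. These two properties characterise generators of holomorphic $C_0$-semigroups [1, §3.7].
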